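\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\glue}{\mathrm{glue}}
\newcommand{\desup}{\mathrm{desup}}
\newcommand{\corec}{\mathrm{corec}}
\newcommand{\Pw}{\mathrm{P}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\EM}{\mathrm{K}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Remark}{\medskip\noindent\textbf{Remark:} }

\title{Terminal Coalgebras of Wild Functors\\ in Homotopy Type Theory}
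\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gylterud, Stenholm and Veltri proved a version of the Aczel--Mendler theorem in Homotopy Type Theory: a $U$-based functor has a terminal coalgebra, provided that its values are sets and that propositional resizing holds. We remove both assumptions. Every $U$-based wild endofunctor on types has a terminal coalgebra, with no resizing, no bound on type levels and no coherence conditions on the functor laws.

This follows from an exact criterion: a wild endofunctor has a terminal coalgebra if and only if it has a weakly terminal one. The main step is a diagonal argument, which supplies the coherence needed to split an idempotent.

We also prove the conjecture of the same authors that, at every finite level, the coiterative hierarchy is not a terminal coalgebra.
\end{abstract}

\maketitle

\section{Introduction}

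Coinductive types are specified as terminal coalgebras. In Homotopy Type Theory (HoTT) \cite{hott}, polynomial functors always have terminal coalgebras, the M-types \cite{acs}. For other functors one would like an analogue of the theorem of Aczel and Mendler \cite{am}, by which every set-based functor on classes has a terminal coalgebra.

Gylterud, Stenholm and Veltri \cite{gsv} gave such an analogue. Let $U:\Type$ be a universe of small types. A functor $F:\Type\to\Type$ is \emph{$U$-based} if each $x:FX$ comes with a small type $Y$, a function $\iota:Y\to X$, an element $y:FY$ and a path $F(\iota)\,y=x$. Their Theorem~6.15 gives a terminal coalgebra for such a functor under two assumptions: every $FX$ is a set, and every proposition is essentially small. The first excludes even the identity functor. The second, propositional resizing, is impredicative. They ask whether the theorem can be extended to higher type levels if resizing is granted.

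We show that it extends to all types, and that resizing is not needed. A \emph{wild} functor is one which preserves identities and composition up to homotopies, on which no conditions are placed.

\begin{quote}
\textbf{Theorem.} Every $U$-based wild functor $\Type\to\Type$ has a terminal coalgebra.
\end{quote}

We deduce this from a necessary and sufficient condition, which makes no mention of $U$.

\begin{quote}
\textbf{Theorem.} A wild functor $\Type\to\Type$ has a terminal coalgebra if and only if some coalgebra merely receives a homomorphism from each coalgebra.
\end{quote}

For sets, one passes from such a weakly terminal coalgebra $W$ to a terminal one by taking a quotient. For general types we instead split an idempotent $e$ on $W$. This raises two difficulties. A function with $ee\sim e$ need not split unless the homotopy satisfies a further equation \cite{fh,shulman-idem}. Moreover, a wild functor provides no equations between homotopies. We cannot even assume that composition of coalgebra homomorphisms is associative; compare the three coherences required in \cite[Theorem~2.1]{gsv}.

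Our solution is to build $e$ from \emph{all} coalgebra structures extending that of $W$ to certain coequalisers. Once $e$ is known, we select among these structures one which compensates for the incoherence of the functor.

\subsection{Related work}

The closest earlier results are Theorems~6.15 and~6.17 of \cite{gsv}. Avigad, Carneiro and Hudon \cite{ach} construct terminal coalgebras for pointwise split quotients of polynomial functors by quotienting an M-type. They work in Lean, where propositions are impredicative and identity proofs are unique. Our use of an M-type as a weakly terminal coalgebra is the same as theirs. Other constructions extend the type theory with clocks \cite{kmv}, sizes \cite{lob} or an impredicative universe \cite{bgw}.

Obtaining a terminal object by coequalising the endomorphisms of a weakly terminal one is Freyd's argument \cite[Section~V.6]{maclane}. Nguyen, Raptis and Schrade prove the corresponding theorem for $\infty$-categories \cite[Proposition~2.3.2]{nrs}. The idea of combining Freyd's argument with the splitting of idempotents inside HoTT is due to Shulman \cite{shulman-blog}, who applied it to impredicative encodings of inductive types; see also Isaev \cite{isaev}. We follow this plan. The new ingredient is the construction in Sections~\ref{sec:amalgam} and~\ref{sec:diagonal}, which makes it work for coalgebras that are not known to form even a wild category.

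\subsection{Contributions}

\begin{itemize}
\item An exact criterion for a wild functor to have a terminal coalgebra (Theorem~\ref{thm:criterion}).
\item The Aczel--Mendler theorem at every type level, including the untruncated one, without resizing and under a weaker hypothesis than being $U$-based (Theorem~\ref{thm:am}).
\item A proof that the coiterative hierarchy $\V^n_\infty$ is not the terminal $\Pw^n$-coalgebra for any finite $n$ (Theorem~\ref{thm:nonterminal}). This is proved for $n=0$, and conjectured in general, in \cite[Section~5.3]{gsv}.
\end{itemize}

Resizing may still be needed to show that a \emph{particular} construction is a functor satisfying our hypotheses. This is so for the powerset $\Pw^0$, and we do not remove resizing from the model of Aczel's anti-foundation axiom in \cite{gsv}; see Section~\ref{sec:limits}.

\subsection{Outline of the paper}

\textbf{Section~\ref{sec:coalg}} sets up coequalisers and pushouts of coalgebras. \textbf{Section~\ref{sec:weak}} proves the criterion. \textbf{Section~\ref{sec:am}} derives the Aczel--Mendler theorem and examines its hypothesis. \textbf{Section~\ref{sec:coit}}, which can be read independently, treats the coiterative hierarchy.

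\subsection{Notation and conventions}

We work informally in the type theory of \cite{hott}; the proofs have not been machine-checked. The universes $U:\Type$ are univalent and closed under the usual type formers, pushouts and truncations. Higher inductive types compute judgementally on point constructors. Resizing, excluded middle and choice are assumed only where stated. As usual, ``merely'' indicates propositional truncation.

Composition of functions is written by juxtaposition. For a homotopy $H:f\sim g$, the whiskerings are $uH:uf\sim ug$ and $Hv:fv\sim gv$. Pointwise concatenation is written $H\cdot K$, in diagrammatic order, and binds less tightly than whiskering. We use the groupoid laws and the functoriality of whiskering silently. For $N:u\sim v$ and $\theta:f\sim g$, naturality of homotopies \cite[Lemma~2.4.3]{hott} reads
\begin{equation}\label{eq:nat}
u\theta\cdot Ng=Nf\cdot v\theta .
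\end{equation}

\section{Coalgebra}\label{sec:coalg}

This section collects what can be done with coalgebras in the absence of coherence. We never use associativity or unit laws for homomorphisms.

\subsection{Coalgebras of wild functors}

\begin{definition}
A \textbf{wild functor} consists of $F:\Type\to\Type$, functions $F(f):FX\to FY$ for $f:X\to Y$, and homotopies
\[
\nu_X:F(\id_X)\sim\id_{FX},\qquad \mu_{g,f}:F(g)F(f)\sim F(gf).
\]
\end{definition}

By function extensionality, $\theta:f\sim g$ induces $F\langle\theta\rangle:F(f)\sim F(g)$. We fix a wild functor $F$ until the end of Section~\ref{sec:weak}.

A \textbf{coalgebra} is a type $X:\Type$ with a function $\alpha:X\to FX$. The type of homomorphisms from $(X,\alpha)$ to $(Y,\beta)$ is
\[
\Hom(X,Y):=\sum_{f:X\to Y}\beta f\sim F(f)\alpha .
\]
The identity homomorphism is $(\id,(\nu_X\alpha)^{-1})$, and composition is given by
\begin{equation}\label{eq:comp}
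(g,K)\circ(f,H):=\bigl(gf,\ Kf\cdot F(g)H\cdot\mu_{g,f}\alpha\bigr).
\end{equation}
We say that a function \emph{is a homomorphism} if we have a homotopy making it one.

\begin{definition}
A coalgebra $T$ is \textbf{terminal} if $\Hom(X,T)$ is contractible for every coalgebra $X$. It is \textbf{weakly terminal} if $\Hom(X,T)$ is merely inhabited for every coalgebra $X$.
\end{definition}

\begin{lemma}\label{lem:prop}
The type of terminal coalgebras is a proposition.
\end{lemma}

\begin{proof}
Let $(T,\tau)$ and $(T',\tau')$ be terminal, with homomorphisms $f:T\to T'$ and $g:T'\to T$. Uniqueness of endomorphisms gives $gf\sim\id$ and $fg\sim\id$. By univalence we may assume that $f$ is an identity function, and then $\tau'\sim F(\id)\tau\sim\tau$. Finally, being terminal is a proposition.
\end{proof}

\subsection{Coequalisers}

\begin{lemma}\label{lem:coeq}
For coalgebras $(X,\alpha)$ and $(Y,\beta)$ there are a coalgebra $C$ and $\mathbf q:\Hom(Y,C)$ such that $\mathbf q\circ\mathbf f=\mathbf q\circ\mathbf g$ for all $\mathbf f,\mathbf g:\Hom(X,Y)$.
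\end{lemma}

\begin{proof}
Let $C$ be the coequaliser generated by $q:Y\to C$ and a homotopy $\kappa:qf\sim qg$ for each pair $\mathbf f=(f,H)$, $\mathbf g=(g,K)$. For such a pair put
\[
H':=F(q)H\cdot\mu_{q,f}\alpha,\qquad K':=F(q)K\cdot\mu_{q,g}\alpha .
\]
Define $\gamma:C\to FC$ by recursion, with
\[
\gamma q\equiv F(q)\beta,\qquad \gamma\kappa=H'\cdot F\langle\kappa\rangle\alpha\cdot K'^{-1}.
\]
Then $\mathbf q:=(q,\refl)$ is a homomorphism, and the two composites are $(qf,H')$ and $(qg,K')$. By homotopy induction, two homomorphisms $(u,H')$ and $(v,K')$ are equal as soon as there is $\theta:u\sim v$ with $\gamma\theta\cdot K'=H'\cdot F\langle\theta\rangle\alpha$. Take $\theta:=\kappa$.
\end{proof}

It follows that terminality can be tested on underlying functions.

\begin{proposition}\label{prop:rigid}
Let $T$ be a weakly terminal coalgebra such that $v\sim\id$ for every homomorphism $v:T\to T$. Then $T$ is terminal.
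\end{proposition}

\begin{proof}
It suffices to show that $\Hom(X,T)$ is a proposition for each $X$. Take $\mathbf q:\Hom(T,C)$ from Lemma~\ref{lem:coeq}. Our goal is a proposition, so we may choose $\mathbf k:\Hom(C,T)$. Consider the endofunction
\[
\Phi(\mathbf f):=\mathbf k\circ(\mathbf q\circ\mathbf f)
\]
of $\Hom(X,T)$. Any two of its values are equal.

By hypothesis $kq\sim\id$, and hence $F(k)F(q)\sim\id$. On underlying functions $\Phi$ acts by $f\mapsto kqf$, which is an equivalence. By \eqref{eq:comp}, over a fixed $f$ it sends $H$ to $F(k)F(q)H$, concatenated on both sides with homotopies that do not depend on $H$. This is an equivalence too. So $\Phi$ is an equivalence, and any two elements of $\Hom(X,T)$ are equal.
\end{proof}

\subsection{Pushouts}

Let $X_1\xleftarrow{q_1}W\xrightarrow{q_2}X_2$ be a span of functions. Write $Y$ for its pushout, with constructors $j_i:X_i\to Y$ and $\glue:j_1q_1\sim j_2q_2$, and put
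\[
\phi:=\mu_{j_1,q_1}\cdot F\langle\glue\rangle\cdot\mu_{j_2,q_2}^{-1}\ :\ F(j_1)F(q_1)\sim F(j_2)F(q_2).
\]

\begin{definition}\label{def:transfer}
Let $g_i:X_i\to Z$ and $\theta:g_1q_1\sim g_2q_2$ form a cocone, and let $g:Y\to Z$ be the induced function, so that $gj_i\equiv g_i$. The \textbf{transfer} of the cocone is
\[
\theta^\sharp:=\bigl(\mu_{g,j_1}F(q_1)\bigr)^{-1}\cdot F(g)\phi\cdot\mu_{g,j_2}F(q_2)\ :\ F(g_1)F(q_1)\sim F(g_2)F(q_2).
\]
\end{definition}

It is essential below that $\theta^\sharp$ depends only on the span and the cocone. No coalgebra structure enters its definition.

Now suppose that $(q_i,H_i):(W,\omega)\to(X_i,\alpha_i)$ are homomorphisms. The \textbf{pushout coalgebra} $(Y,\upsilon)$ is defined by
\[
\upsilon j_i\equiv F(j_i)\alpha_i,\qquad
\upsilon\,\glue=F(j_1)H_1\cdot\phi\omega\cdot\bigl(F(j_2)H_2\bigr)^{-1}.
\]

\begin{lemma}\label{lem:glue}
Let $(g_i,K_i):(X_i,\alpha_i)\to(Z,\zeta)$ be homomorphisms, let $\theta:g_1q_1\sim g_2q_2$, and put $L_i:=K_iq_i\cdot F(g_i)H_i$. If
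\begin{equation}\label{eq:glue}
\zeta\theta=L_1\cdot\theta^\sharp\omega\cdot L_2^{-1},
\end{equation}
then the induced function $g:Y\to Z$ is a homomorphism.
\end{lemma}

\begin{proof}
Write $\mu_i$ for $\mu_{g,j_i}$. We construct a homotopy $\zeta g\sim F(g)\upsilon$ by pushout induction. On $X_i$ take
\[
N_i:=K_i\cdot(\mu_i\alpha_i)^{-1}\ :\ \zeta g_i\sim F(g)F(j_i)\alpha_i .
\]
The path constructor requires $\zeta\theta=N_1q_1\cdot F(g)\upsilon\,\glue\cdot(N_2q_2)^{-1}$. Applying \eqref{eq:nat} to $\mu_i$ and $H_i$ gives
\[
N_iq_i\cdot F(g)F(j_i)H_i=L_i\cdot\bigl(\mu_iF(q_i)\omega\bigr)^{-1}.
\]
Hence the right-hand side of the required equation is
\[
L_1\cdot\bigl(\mu_1F(q_1)\omega\bigr)^{-1}\cdot F(g)\phi\omega\cdot\mu_2F(q_2)\omega\cdot L_2^{-1}
=L_1\cdot\theta^\sharp\omega\cdot L_2^{-1}.\qedhere
\]
\end{proof}

In both of our applications the $H_i$ are reflexivity, so that $L_i=K_iq_i$.

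\section{Weakly terminal coalgebras}\label{sec:weak}

Starting from a weakly terminal coalgebra, we construct an endomorphism which absorbs all the others, and show that its underlying function splits. The resulting retract will satisfy the hypothesis of Proposition~\ref{prop:rigid}.

\subsection{Splitting idempotents}

A \textbf{splitting} of $e:W\to W$ consists of a type $T:\Type$ and functions $r:W\to T$ and $s:T\to W$, with $rs\sim\id$ and $sr\sim e$. We rely on the following result.

\begin{theorem}[Shulman {\cite[Section~5]{shulman-idem}}]\label{thm:shulman}
If $f:W\to W$ and $I:ff\sim f$ satisfy $fI=If$, then $f$ has a splitting.
\end{theorem}

The next lemma puts it in the form that we need.

\begin{lemma}\label{lem:split}
Let $q:W\to C$, $b:C\to W$ and $e:W\to W$ be functions with $bq\sim e$. Suppose that there are homotopies
\[
\sigma:qbq\sim q\quad\text{and}\quad c:ebqb\sim eb\quad\text{such that}\quad cq=eb\sigma .
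\]
Then $e$ has a splitting.
\end{lemma}

\begin{proof}
By homotopy induction we may assume $e\equiv bq$. Put $I:=b\sigma:e^2\sim e$, so that $cq=eI$. Applying \eqref{eq:nat} to $c$ and $\sigma$ gives $ebqb\sigma\cdot cq=cqbq\cdot eb\sigma$, that is,
\[
e^2I\cdot eI=eIe\cdot eI .
\]
Thus $e^2I=eIe$. Whiskering this equation yields
\[
e^3I=e^2Ie=eIe^2,\qquad e^4I=e^3Ie=e^2Ie^2 .
\]
For $I':=e^2I\cdot eI:e^4\sim e^2$ we therefore have
\[
e^2I'=e^4I\cdot e^3I=e^2Ie^2\cdot eIe^2=I'e^2 .
\]
By Theorem~\ref{thm:shulman}, $e^2$ has a splitting. Since $e^2\sim e$, so does $e$.
\end{proof}

\subsection{Amalgamating the coequalisers}\label{sec:amalgam}

Fix a weakly terminal coalgebra $(W,\omega)$. For any function $f:W\to W$, let $C_f$ be the coequaliser of $f$ and $\id$, with constructors
\[
q_f:W\to C_f,\qquad \kappa_f:q_ff\sim q_f .
\]
Define
\[
D:=\sum_{f:W\to W}\bigl(F(q_f)\omega f\sim F(q_f)\omega\bigr).
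\]
Each $d=(f,\Gamma):D$ determines a coalgebra $C_d:=(C_f,\gamma_d)$, where
\[
\gamma_dq_f\equiv F(q_f)\omega,\qquad \gamma_d\kappa_f=\Gamma .
\]
The pair $(q_f,\refl)$ is a homomorphism $W\to C_d$.

Let $B$ be the type obtained by gluing all the $C_d$ along $W$. It is the pushout of the span $\sum_{d:D}C_d\leftarrow D\times W\to W$, and its constructors are
\[
p:W\to B,\qquad i_d:C_f\to B,\qquad \lambda_d:i_dq_f\sim p\qquad\text{for }d=(f,\Gamma):D .
\]
Let $Y_f$ be the pushout of $C_f\xleftarrow{q_f}W\xrightarrow{p}B$. For $d=(f,\Gamma)$, the triple $(i_d,\id_B,\lambda_d)$ is a cocone on this span. It induces a function $g_d:Y_f\to B$, and has a transfer
\[
\lambda_d^\sharp:F(i_d)F(q_f)\sim F(\id_B)F(p).
\]
We use these transfers to define a coalgebra structure $\beta:B\to FB$:
\begin{equation}\label{eq:beta}
\beta p\equiv F(p)\omega,\qquad
\beta i_d\equiv F(i_d)\gamma_d,\qquad
\beta\lambda_d=\lambda_d^\sharp\omega\cdot\nu_BF(p)\omega .
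\end{equation}
Then $(p,\refl)$ and $(i_d,\refl)$ are homomorphisms. Write $Y_d$ for the pushout coalgebra of $C_d\leftarrow W\to B$. Its carrier is $Y_f$.

\begin{lemma}\label{lem:first}
For every $d:D$, the function $g_d$ is a homomorphism $Y_d\to B$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:glue} with $K_1:=\refl$ and $K_2:=(\nu_B\beta)^{-1}$. Then $L_1=\refl$ and $L_2^{-1}=\nu_BF(p)\omega$, so \eqref{eq:glue} is the last equation of \eqref{eq:beta}.
\end{proof}

Until the end of Section~\ref{sec:diagonal}, suppose given a homomorphism $(k,K):B\to W$, and put
\[
e:=kp:W\to W .
\]
This is a homomorphism, being a composite of two.

\begin{lemma}\label{lem:absorb}\leavevmode
\begin{enumerate}
\item For every homomorphism $f:W\to W$ we have $ef\sim e$.
\item For all homomorphisms $f,g:X\to W$ we merely have $ef\sim eg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The composite $F(q_f)\omega f\sim F(q_f)F(f)\omega\sim F(q_ff)\omega\sim F(q_f)\omega$ extends $f$ to an element $d:D$. Hence $pf\sim i_dq_ff\sim i_dq_f\sim p$. Now apply $k$.

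(2) Lemma~\ref{lem:coeq} gives a homomorphism $q:W\to C$ with $qf\sim qg$. There merely is a homomorphism $k':C\to W$. By (1), $ef\sim ek'qf\sim ek'qg\sim eg$.
\end{proof}

\subsection{The diagonal argument}\label{sec:diagonal}

We now take $f$ to be $e$ itself. Since $e$ factors through $p$, the span defining $Y_e$ has a second cocone, shown on the right:
\[
\begin{tikzcd}[sep=large]
W\arrow[r,"p"]\arrow[d,"q_e"']\arrow[dr,phantom,"\lambda_d"] & B\arrow[d,"\id"]\\
C_e\arrow[r,"i_d"'] & B
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[sep=large]
W\arrow[r,"p"]\arrow[d,"q_e"']\arrow[dr,phantom,"\theta"] & B\arrow[d,"q_ek"]\\
C_e\arrow[r,"\id"'] & C_e
\end{tikzcd}
\]
Here $\theta:=\kappa_e^{-1}:q_e\sim q_ekp$. Let $h:Y_e\to C_e$ be the induced function. The left cocone induces a homomorphism for every $d=(e,\Gamma)$, so we are free to choose $\Gamma$ to suit the right one.

\begin{lemma}\label{lem:second}
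There is an element $d=(e,\Gamma):D$ such that $h$ is a homomorphism $Y_d\to C_d$.
\end{lemma}

\begin{proof}
Abbreviate $q_e$ to $q$. We have homotopies
\[
\theta^\sharp:F(\id)F(q)\sim F(qk)F(p),\qquad
K':=F(q)K\cdot\mu_{q,k}\beta\ :\ F(q)\omega k\sim F(qk)\beta .
\]
Both are determined by data already fixed. Recalling that $\beta p\equiv F(p)\omega$, define
\[
\Gamma:=K'p\cdot(\theta^\sharp\omega)^{-1}\cdot\nu_{C_e}F(q)\omega\ :\ F(q)\omega e\sim F(q)\omega ,
\]
and let $d:=(e,\Gamma)$.

Since $\gamma_dq\equiv F(q)\omega$, the pair $(qk,K')$ is a homomorphism $B\to C_d$. Apply Lemma~\ref{lem:glue} with $K_1:=(\nu_{C_e}\gamma_d)^{-1}$ and $K_2:=K'$. Condition \eqref{eq:glue} holds because
\[
\gamma_d\theta=\Gamma^{-1}
=\bigl(\nu_{C_e}F(q)\omega\bigr)^{-1}\cdot\theta^\sharp\omega\cdot(K'p)^{-1}
=L_1\cdot\theta^\sharp\omega\cdot L_2^{-1}.\qedhere
\]
\end{proof}

We now have two homomorphisms out of the same pushout coalgebra. A homotopy between functions on a pushout contains an equation between paths, and this is the source of the missing coherence.

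\begin{proposition}\label{prop:split}
The function $e$ merely has a splitting.
\end{proposition}

\begin{proof}
Take $d$ from Lemma~\ref{lem:second}, and write
\[
q:=q_e,\qquad \kappa:=\kappa_e,\qquad b:=ki_d,\qquad \ell:=k\lambda_d:bq\sim e .
\]
By Lemmas~\ref{lem:first} and~\ref{lem:second}, both $kg_d$ and $bh$ are homomorphisms $Y_d\to W$. By Lemma~\ref{lem:absorb}(2) we may assume given $N:ekg_d\sim ebh$. Its restrictions to $C_e$ and $B$ are
\[
N_1:eb\sim eb,\qquad N_2:ek\sim ebqk .
\]
Applying \eqref{eq:nat} first to $N$ and $\glue$, and then to $N_2$ and $\lambda_d$, gives
\begin{align*}
e\ell\cdot N_2p&=N_1q\cdot(eb\kappa)^{-1},\\
e\ell\cdot N_2p&=N_2i_dq\cdot ebq\ell .
\end{align*}
Comparing the right-hand sides, we obtain
\[
(N_2i_dq)^{-1}\cdot N_1q=ebq\ell\cdot eb\kappa .
\]
This is the equation $cq=eb\sigma$ for
\[
c:=(N_2i_d)^{-1}\cdot N_1:ebqb\sim eb,\qquad \sigma:=q\ell\cdot\kappa:qbq\sim q .
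\]
Lemma~\ref{lem:split} now applies.
\end{proof}

\subsection{The existence criterion}

\begin{theorem}\label{thm:criterion}
For every wild functor $F:\Type\to\Type$ the following are equivalent.
\begin{enumerate}
\item $F$ has a terminal coalgebra.
\item There merely is a family of coalgebras $(W_a)_{a:A}$, with $A:\Type$, such that each coalgebra merely has a homomorphism to some $W_a$.
\item There merely is a weakly terminal coalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Given a family $(W_a,\omega_a)$ as in (2), equip $\sum_{a:A}W_a$ with the structure $(a,w)\mapsto F(\mathrm{in}_a)(\omega_aw)$. Each inclusion $\mathrm{in}_a$ is then a homomorphism, which gives (3).

Assume (3). By Lemma~\ref{lem:prop}, statement (1) is a proposition. We may therefore choose a weakly terminal $(W,\omega)$, then a homomorphism $k:B\to W$, and then, by Proposition~\ref{prop:split}, a splitting $(T,r,s)$ of $e=kp$. Note that $re\sim r$ and $es\sim s$.

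Put $\tau:=F(r)\omega s:T\to FT$. Since $e$ is a homomorphism,
\begin{gather*}
\tau r\sim F(r)\omega e\sim F(r)F(e)\omega\sim F(r)\omega,\\
F(s)\tau\sim F(e)\omega s\sim\omega es\sim\omega s .
\end{gather*}
So $r$ and $s$ are homomorphisms, and in particular $T$ is weakly terminal. If $v:T\to T$ is a homomorphism, then so is $svr:W\to W$, and Lemma~\ref{lem:absorb}(1) gives
\[
v\sim r(svr)s\sim re(svr)s\sim res\sim\id .
\]
By Proposition~\ref{prop:rigid}, $(T,\tau)$ is terminal.
\end{proof}

\section{The Aczel--Mendler theorem at every type level}\label{sec:am}

There are two forms of the Aczel--Mendler theorem in \cite{gsv}: one for functors acting on all functions, and one for functors acting only on functions into sets. We generalise them together.

\subsection{\texorpdfstring{$U$}{U}-based functors}

Let $n$ be a natural number or $\infty$. Every type counts as an $\infty$-type, and $\|X\|_\infty:=X$. Write $U_n$ for the type of $n$-types in $U$.

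An \textbf{$n$-valued functor} assigns an $n$-type $FX$ to each $X:\Type$, and a function $F(f)$ to each function $f$ whose codomain is an $n$-type. It has homotopies $\nu$ and $\mu$ wherever they make sense. Homomorphisms into a coalgebra whose carrier is an $n$-type are defined as before. The $\infty$-valued functors are the wild functors, and the $0$-valued functors are the set-valued functors of \cite[Section~6.5]{gsv}.

To such an $F$ we associate the polynomial functor
\[
QX:=\sum_{Y:U_n}FY\times(Y\to X).
\]
For an $n$-type $X$, define $\epsilon_X:QX\to FX$ by $\epsilon_X(Y,y,\iota):=F(\iota)\,y$.

\begin{definition}
An $n$-valued functor is \textbf{$U_n$-based} if there is a function assigning to each $n$-type $X$ a section of $\epsilon_X$. It is \textbf{weakly $U_n$-based} if, for each $n$-type $X$, the function $\epsilon_X$ merely has a section.
\end{definition}

For $n=\infty$ and $n=0$, the first notion gives the $U$-based and the $\Set_U$-based functors of \cite{gsv}. By univalence, their sections are natural with respect to equivalences. The weak notion does not ask for this.

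\subsection{The terminal coalgebra}

\begin{theorem}\label{thm:am}
Let $n$ be a natural number or $\infty$, and let $F$ be a weakly $U_n$-based $n$-valued functor. There is a coalgebra $T$, whose carrier is an $n$-type, such that $\Hom(X,T)$ is contractible for every coalgebra $X$ of any type level.
\end{theorem}

\begin{proof}
Write $\eta_X:X\to\|X\|_n$ for the unit of truncation. Define a wild functor $G$ by $GX:=F\|X\|_n$ and $G(f):=F(\|f\|_n)$. For any type $X$, define
\[
\epsilon'_X:QX\to GX,\qquad \epsilon'_X(Y,y,\iota):=F(\eta_X\iota)\,y .
\]
The homotopies $\mu$ give $\epsilon'_{X'}Q(f)\sim G(f)\epsilon'_X$ for $f:X\to X'$. If $X$ is an $n$-type, then $F(\eta_X)$ is an equivalence and $\epsilon'_X\sim F(\eta_X)\epsilon_X$, so $\epsilon'_X$ merely has a section.

Let $(M,\desup)$ be the terminal $Q$-coalgebra, which exists by \cite{acs}. We claim that $(M,\epsilon'_M\desup)$ is a weakly terminal $G$-coalgebra. Let $(X,\alpha)$ be a $G$-coalgebra. The function $G(\eta_X)\alpha$ lands in an $n$-type, so it extends along $\eta_X$. This makes $\|X\|_n$ a coalgebra and $\eta_X$ a homomorphism. We may therefore assume that $X$ is an $n$-type, and choose a section $s$ of $\epsilon'_X$. The $Q$-homomorphism $h:(X,s\alpha)\to M$ satisfies
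\[
\epsilon'_M\,\desup\,h\sim\epsilon'_MQ(h)s\alpha\sim G(h)\epsilon'_Xs\alpha\sim G(h)\alpha ,
\]
which proves the claim.

By Theorem~\ref{thm:criterion}, there is a terminal $G$-coalgebra $(T,\tau')$. The homomorphism $\eta_T$ has a retraction by terminality, so $T$ is an $n$-type. Hence $\tau'\sim F(\eta_T)\tau$ for some $\tau:T\to FT$.

Finally, let $(X,\alpha)$ be any $F$-coalgebra and let $f:X\to T$. Since $F(\eta_T)$ is an equivalence and $F(\eta_T)F(f)\sim G(f)F(\eta_X)$, we have
\[
\bigl(\tau f\sim F(f)\alpha\bigr)\simeq\bigl(\tau'f\sim G(f)F(\eta_X)\alpha\bigr).
\]
Summing over $f$ identifies $\Hom(X,T)$ with the type of $G$-homomorphisms from $(X,F(\eta_X)\alpha)$ to $(T,\tau')$, which is contractible.
\end{proof}

The cases $n=\infty$ and $n=0$ give the following.

\begin{corollary}\label{cor:am}
Without propositional resizing:
\begin{enumerate}
\item every $U$-based wild functor has a terminal coalgebra;
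\item every $\Set_U$-based set-valued functor has a coalgebra which is terminal with respect to all coalgebras.
\end{enumerate}
\end{corollary}

\Remark Under the assumptions of Theorems~6.15 and~6.17 of \cite{gsv}, these coalgebras agree with the ones constructed there, by uniqueness of terminal coalgebras.

\subsection{Examples}

\begin{example}[An untruncated functor]
Assume resizing. Let $FX$ be the type of multisets in $X$ with some members marked. Its elements are triples $(A,v,S)$, where $A:U$, $v:A\to X$, and $S:A\to\mathrm{Prop}_U$ is such that $Sa$ and $va=va'$ imply $Sa'$. Put $F(f)(A,v,S):=(A,fv,S')$, where $S'a$ is the resizing of
\[
\exists_{a':A}\ Sa'\times(fva'=fva).
\]
This is a wild functor. It is $U$-based, since $F(v)(A,\id,S)=(A,v,S)$, and so it has a terminal coalgebra. Every type $X$ embeds in $FX$, as the unmarked singletons, so the values of $F$ have no bound on their type level.
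\end{example}

\begin{example}[The classical theorem]
Assume the axiom of choice. Let $F$ be a set-valued functor such that $\epsilon_X$ is surjective for every set $X$. This is the direct translation of the hypothesis of Aczel and Mendler. Choice implies excluded middle, and hence resizing, so the image of any $\iota:Y\to X$ with $Y$ small is essentially small. The triples $(Y,y,\iota)$ in which $\iota$ is an embedding therefore still surject onto $FX$. They form a set, so this surjection merely has a section. Thus $F$ is weakly $U_0$-based, and Theorem~\ref{thm:am} applies.
\end{example}

\subsection{Limits of the theorem}\label{sec:limits}

In view of the last example, one might hope that surjectivity of $\epsilon_X$ suffices at higher levels as well. It does not, even classically.

\begin{proposition}
Assume excluded middle. There is a wild functor with values in $1$-types, for which every $\epsilon_X$ is surjective, and which has no terminal coalgebra.
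\end{proposition}

\begin{proof}
Put $\Lambda X:=\|S^1\to X\|_0$ and $AX:=\bigl((\Lambda X\to\mathbf 2)\to\Z/2\bigr)$. This abelian group is covariantly functorial in $X$. Let $FX$ be the Eilenberg--Mac\,Lane space $\EM(AX,1)$ \cite{lf}. It is connected, and its base point comes from $F\mathbf 0$. Hence $\epsilon_X$ is surjective.

Suppose that $(T,\tau)$ is terminal, and let $v:(FT,F(\tau))\to(T,\tau)$ be a homomorphism. As in Lambek's lemma, $v\tau\sim\id$ and $\tau v\sim F(v)F(\tau)\sim\id$. So $T\simeq\EM(AT,1)$. Then $\Lambda T$ is the set of conjugacy classes of $AT$, which is $AT$ itself. Thus $\Lambda T$ is equivalent to its double powerset, contradicting Cantor's theorem.
\end{proof}

\Remark For the powerset $\Pw^0X:=\sum_{A:U}(A\hookrightarrow X)$, resizing is needed before Corollary~\ref{cor:am} can be applied. For any proposition $R$, the suspension $\Sigma R$ is a set in which the identity type between the poles is equivalent to $R$ \cite[Lemma~10.1.13]{hott}, and $\mathbf 2\to\Sigma R$ is surjective. So if $\Pw^0$ acts by images on all functions into sets, every $R$ is essentially small. The converse is observed in \cite{gsv}. Resizing is thus exactly what makes $\Pw^0$ a set-valued functor, and our proof needs it for nothing else.

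\section{Non-terminality of the coiterative hierarchy}\label{sec:coit}

We recall some notation from \cite{gsv}. The type $\Pw^nX$ consists of pairs of a small type $A$ and an $(n-1)$-truncated function $v:A\to X$. A function $f$ with locally small codomain acts by factoring $fv$ as an $(n-1)$-connected function followed by an $(n-1)$-truncated one, and keeping the latter. We write $(\overline x,\widetilde x)$ for the value of a coalgebra structure at $x$.

Let $\V^\infty_\infty$ be the M-type of $\Pw^\infty X:=\sum_{A:U}(A\to X)$. Every $\Pw^n$-coalgebra $X$ is a $\Pw^\infty$-coalgebra, and so has an unfolding $\corec:X\to\V^\infty_\infty$. The coiterative hierarchy $\V^n_\infty$ is the subtype of trees in which $\widetilde x$ is $(n-1)$-truncated at every node $x$. It is a locally small fixed point of $\Pw^n$. We use the following result.

\begin{proposition}[{\cite[Propositions~5.17 and~5.20]{gsv}}]\label{prop:gsv}
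If the unfolding of a $\Pw^n$-coalgebra $X$ is $(n-1)$-truncated, then it restricts to a $\Pw^n$-homomorphism $X\to\V^n_\infty$.
\end{proposition}

We will construct a coalgebra which satisfies this hypothesis, and which also has a constant homomorphism to $\V^n_\infty$.

\subsection{Truncated unfoldings}

Fix a natural number $n\geq1$. We use several times that a function from an $(n-1)$-type to an $n$-type is $(n-1)$-truncated.

\begin{lemma}\label{lem:shape}
Let $X$ be a $\Pw^n$-coalgebra whose carrier is an $n$-type. If the function $x\mapsto\overline x$ from $X$ to $U$ is $(n-1)$-truncated, then so is $\corec:X\to\V^\infty_\infty$.
\end{lemma}

\begin{proof}
Let $U'$ be the subtype of those $A:U$ for which $A=A$ is an $(n-1)$-type. It is an $n$-type by \cite[Theorem~7.2.7]{hott}. Each $\overline x$ lies in $U'$, since $\overline x=\overline x$ is a fibre of the projection from the $(n-1)$-type $\sum_{y:X}(\overline y=\overline x)$ to $X$.

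By \cite{acs}, $\V^\infty_\infty$ is the sequential limit of the types $(\Pw^\infty)^k\mathbf 1$. The iterates on $\mathbf 1$ of $Z\mapsto\sum_{A:U'}(A\to Z)$ are subtypes of these, and are $n$-types. Their limit $M'$ is therefore an $n$-type and a subtype of $\V^\infty_\infty$. Induction on $k$ shows that $\corec$ lands in $M'$.

Let $M'\to U'$ send a tree to the branching type of its root. Its fibres are $n$-types, while the fibres of the composite $X\to M'\to U'$ are $(n-1)$-types. Each fibre of $X\to M'$ is a fibre of a function from one of the latter to one of the former, and so is an $(n-1)$-type.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $p:Z\to X$ be a surjection between small $n$-types, with fibres $E_x$ and projections $v_x:E_x\to Z$. If $\prod_{a:E_x}\Omega^n(Z,v_xa)$ is contractible for every $x$, then $E:X\to U$ is $(n-1)$-truncated.
\end{lemma}

\begin{proof}
The fibre of $E$ over $A$ is equivalent to $R:=\sum_{x:X}(A\simeq E_x)$. In showing that $R$ is an $(n-1)$-type we may assume that it is inhabited, and hence that we have some $a_0:A$. Consider
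\[
\rho:R\to(A\to Z),\qquad \rho(x,\psi):=v_x\psi .
\]
By hypothesis, the $n$-fold loop space of $A\to Z$ is contractible at each point of the image of $\rho$. So this image is an $(n-1)$-type \cite[Theorem~7.2.9]{hott}.

The fibre of $\rho$ over $g$ embeds in $\sum_{x:X}\prod_{a:A}(p(ga)=x)$. Evaluation at $a_0$ maps the latter type to the contractible type $\sum_{x:X}(p(ga_0)=x)$, and over each $x$ it is a function between $(n-1)$-types. Hence the fibres of $\rho$ are $(n-1)$-types, and so is $R$.
\end{proof}

\subsection{Two distinct homomorphisms}

\begin{theorem}\label{thm:nonterminal}
For every $n:\N$ there is a small $\Pw^n$-coalgebra with two distinct homomorphisms to $\V^n_\infty$. In particular, $\V^n_\infty$ is not the terminal $\Pw^n$-coalgebra.
\end{theorem}

\begin{proof}
For $n=0$ this is shown in the proof of \cite[Theorem~5.9]{gsv}. Let $n\geq1$.

\emph{A tower of $n$-types.} For a point $y$ of the torus $(S^1)^k$, let $L_k(y)$ be the free abelian group on the set of paths from the base point to $y$. At the base point this is the group ring $R_k:=\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$, and transport around the $i$th circle is multiplication by $t_i$. Define the pointed connected $n$-type
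\[
X_k:=\sum_{y:(S^1)^k}\EM(L_k(y),n).
\]
Forgetting the last circle induces surjections $L_{k+1}(y,s)\to L_k(y)$, and hence a surjection $p_k:X_{k+1}\to X_k$. Write $t:=t_{k+1}$. The kernel of $R_{k+1}\to R_k$ is the non-zero ideal $J:=(t-1)R_{k+1}$.

The fibre $E_x$ of $p_k$ over $x=(y,z)$ is the sum, over $s:S^1$, of the fibres of $\EM(L_{k+1}(y,s),n)\to\EM(L_k(y),n)$ over $z$. So we have a projection
\[
\pi_x:E_x\to S^1
\]
whose fibres are merely equivalent to $\EM(J,n)$, by the long exact sequence of homotopy groups. Consequently $\pi_x$ is $(n-1)$-connected, and $E_x$ is connected and is not an $(n-1)$-type.

\emph{The hypothesis of Lemma~\ref{lem:fibres} holds for $p_k$.} By connectedness it suffices to treat the base point $x$, and to show that only the trivial element of $\pi_n(X_{k+1})$ is fixed by the action of $\pi_1(E_x)$. The base points of the Eilenberg--Mac\,Lane spaces give a section of $\pi_x$, so the image of $\pi_1(E_x)$ in $\pi_1(X_{k+1})$ contains $t$.
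\begin{itemize}
\item If $n\geq2$, then $\pi_n(X_{k+1})=R_{k+1}$, with $t$ acting by multiplication. This ring is a domain, so $tr=r$ implies $r=0$.
\item If $n=1$, then $\pi_1(X_{k+1})=R_{k+1}\rtimes\Z^{k+1}$, where we write elements of $\Z^{k+1}$ as monomials. The action is by conjugation, and the image of $\pi_1(E_x)$ contains both $(0,t)$ and $(t-1,1)$. If $(r,m)$ commutes with the first, then $r=0$. If it commutes with the second, then $m(t-1)=t-1$, so $m=1$.
\end{itemize}

\emph{The first homomorphism.} Make $X:=\sum_{k:\N}X_k$ a $\Pw^n$-coalgebra by sending $x:X_k$ to $E_x$ with the function $E_x\to X_{k+1}\hookrightarrow X$. This function is $(n-1)$-truncated because $X_k$ is an $n$-type. By Lemma~\ref{lem:fibres}, and since $\N$ is an $(n-1)$-type, $x\mapsto\overline x$ is $(n-1)$-truncated on $X$. Lemma~\ref{lem:shape} and Proposition~\ref{prop:gsv} give a homomorphism $f:X\to\V^n_\infty$ with $\overline{fx}\simeq E_x$.

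\emph{The second homomorphism.} Let $S:=\|S^1\|_{n-1}$. The one-point coalgebra with branching type $S$ also satisfies the hypothesis of Lemma~\ref{lem:shape}. It gives a tree $w:\V^n_\infty$ with $(\overline w,\widetilde w)=(S,\lambda s.\,w)$. For each $x:X$, the constant function $E_x\to\V^n_\infty$ at $w$ factors as
\[
E_x\xrightarrow{\ \pi_x\ }S^1\longrightarrow S\xrightarrow{\ \lambda s.\,w\ }\V^n_\infty .
\]
The first two functions are $(n-1)$-connected, and the last is $(n-1)$-truncated. By uniqueness of such factorisations, the constant function $g:X\to\V^n_\infty$ at $w$ satisfies $\Pw^n(g)(\overline x,\widetilde x)=(\overline w,\widetilde w)$. So $g$ is a homomorphism.

Finally, $X$ is inhabited, and $\overline{gx}$ is an $(n-1)$-type while $\overline{fx}$ is not. Hence $f\neq g$.
\end{proof}

\section{Conclusion and future work}

For a wild endofunctor on types, the existence of a terminal coalgebra reduces to the existence of a weakly terminal one. This reduction needs no truncation, resizing or coherence, and for $U$-based functors an M-type supplies the weakly terminal coalgebra. We have also seen that the coiterative hierarchy $\V^n_\infty$ is terminal only at the untruncated level.

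Theorem~\ref{thm:am} requires each $FX$ to be a retract of a polynomial in $X$. Untruncated functors built from higher inductive types, such as $X\mapsto\mathbf 2\times\Sigma X$, do not come with such a presentation. We do not know whether HoTT with resizing proves that they have terminal coalgebras. By Theorem~\ref{thm:criterion}, it would be enough to find a family of coalgebras, indexed by a type in $\Type$, which receives a homomorphism from every coalgebra.

\begin{thebibliography}{99}

\bibitem{am} P.~Aczel and N.~Mendler. A final coalgebra theorem. In \emph{Category Theory and Computer Science}, LNCS 389, Springer, 1989.

\bibitem{acs} B.~Ahrens, P.~Capriotti and R.~Spadotti. Non-wellfounded trees in Homotopy Type Theory. In \emph{TLCA 2015}, LIPIcs 38, 2015.

\bibitem{ach} J.~Avigad, M.~Carneiro and S.~Hudon. Data types as quotients of polynomial functors. In \emph{ITP 2019}, LIPIcs 141, 6:1--6:19, 2019.

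\bibitem{bgw} S.~Bronsveld, H.~Geuvers and N.~van der Weide. Impredicative encodings of inductive and coinductive types. In \emph{FSCD 2025}, LIPIcs 337, 2025.

\bibitem{fh} P.~Freyd and A.~Heller. Splitting homotopy idempotents II. \emph{Journal of Pure and Applied Algebra} 89, 1993.

\bibitem{gsv} H.~R.~Gylterud, E.~Stenholm and N.~Veltri. Terminal coalgebras and non-wellfounded sets in Homotopy Type Theory. \emph{Logical Methods in Computer Science} 22(2:35), 2026. arXiv:2001.06696.

\bibitem{isaev} V.~Isaev. Indexed type theories. arXiv:1806.08038, 2018.

\bibitem{kmv} M.~B.~Kristensen, R.~E.~M{\o}gelberg and A.~Vezzosi. Greatest HITs: higher inductive types in coinductive definitions via induction under clocks. In \emph{LICS 2022}. arXiv:2102.01969.

\bibitem{lob} B.~Laarakker, D.~Otten and B.~van den Berg. Constructing (co)inductive types via large sizes. arXiv:2602.18921, 2026.

\bibitem{lf} D.~R.~Licata and E.~Finster. Eilenberg--MacLane spaces in homotopy type theory. In \emph{CSL-LICS 2014}.

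\bibitem{maclane} S.~Mac\,Lane. \emph{Categories for the Working Mathematician}. Second edition, Springer, 1998.

\bibitem{nrs} H.~K.~Nguyen, G.~Raptis and C.~Schrade. Adjoint functor theorems for $\infty$-categories. \emph{Journal of the London Mathematical Society} 101, 2020. arXiv:1803.01664.

\bibitem{shulman-idem} M.~Shulman. Idempotents in intensional type theory. \emph{Logical Methods in Computer Science} 12(3:9), 2016.

\bibitem{shulman-blog} M.~Shulman. Impredicative encodings, part 3. Homotopy Type Theory blog, 26 November 2018. \url{https://homotopytypetheory.org/2018/11/26/impredicative-encodings-part-3/}.

\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
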